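\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title{A parity obstruction to planar covers of $K_{1,2,2,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negami's planar cover conjecture is equivalent to the statement that
$K_{1,2,2,2}$ has no finite planar cover. We obtain an obstruction that
involves only the cyclic orders of edges at the lifts of the apex. For each
of the three antipodal pairs of vertices, a planar cover must have at least
two such lifts at which the edges to that pair have exactly one edge between
them. This excludes all covers, of any degree, whose cyclic orders over the
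apex are chosen independently from any one of three lists of $36$ of the $60$
possibilities. The obstruction comes from a sharp Euler characteristic
inequality for covers of $K_{1,2,4}$ in arbitrary closed surfaces. We do not
settle the conjecture.
\end{abstract}

\section{Introduction and statement of results}

Crisp and Wiest \cite{CW} used finite planar covers of graphs to embed
right-angled Artin groups and graph braid groups in pure braid groups. Kim and
Koberda \cite{KimK} later obtained such embeddings for all right-angled Artin
groups. The problem of deciding which graphs have finite planar covers, to
which \cite{CW} draws attention in its last section, is still open. Negami
\cite{Neg88} conjectured that a connected graph has one if and only if it
embeds in the projective plane.

Work of Archdeacon, Fellows, Hlin\v{e}n\'y and Negami, surveyed in \cite{Hli},
reduces the conjecture to showing that $K=K_{1,2,2,2}$ has no finite planar
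cover. We label the vertices of $K$ by $0,\pm1,\pm2,\pm3$, two vertices being
adjacent when their absolute values differ. We call $0$ the \emph{apex} and
$\{i,-i\}$ an \emph{antipodal pair}.

Hlin\v{e}n\'y and Thomas \cite{HT} showed that, up to planar expansions, there
are at most sixteen counterexamples to the conjecture. Annor, Nikolayevsky and
Payne showed that a planar cover of $K$ has at least $14$ sheets \cite{ANP1}
and that a minimal one is $4$-connected \cite{ANP2}. They proposed to finish
the proof by excluding certain innermost pieces of a cover, but Klav\'{\i}k and
Klav\'{\i}kov\'a \cite{KK} have constructed such pieces.

The closest result to ours is Negami's theorem \cite{Neg24}, reproved by
Koizumi, Suzuki and Tamura \cite{KST}, that the conjecture holds for
\emph{rotation compatible} covers. In such a cover, for every vertex of the
base, all lifts of that vertex have the same cyclic order of edges up to
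reversal. We impose a condition over only one vertex of $K$, and we allow the
cyclic order to vary from one lift to another.

Consider a cover of $K$ embedded in a surface. A lift of the apex is called a
\emph{hub}. Its six edges are labelled by $\pm1,\pm2,\pm3$. A hub is
\emph{$i$-odd} if the edges labelled $i$ and $-i$ divide the other four edges
into groups of sizes one and three.

\begin{thm}\label{main}
Let a finite cover of $K$ be embedded in a closed connected surface $S$. Then,
for each $i\in\{1,2,3\}$, the number of $i$-odd hubs is at least $\chi(S)$.
In particular, a planar cover has at least two $i$-odd hubs for each $i$.
\end{thm}

Six labelled edges have $60$ cyclic orders up to reversal. The edges labelled
$i$ and $-i$ are consecutive in $24$ of these orders and opposite in $12$.

\begin{cor}\label{orders}
Fix $i$. There is no finite planar cover of $K$ in which, at each hub, the
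edges labelled $i$ and $-i$ are either consecutive or opposite. Moreover,
every finite planar cover of $K$ has two hubs whose cyclic orders differ even
after reversal.
\end{cor}

Nothing is assumed here about the lifts of the other six vertices. If all hubs
have the same cyclic order, one can enlarge the base graph around its apex
while keeping a planar cover, which brings the problem within the scope of
\cite{HT}. The main content of Theorem \ref{main} is the case of varying
orders, where this is not generally possible.

We also prove an inequality for the vertices of degree five.

\begin{thm}\label{five}
Let a finite cover of $K$ be embedded in a closed connected surface $S$. Let
$v\ne0$ be a vertex of $K$, and let $\{c,-c\}$ be an antipodal pair of
neighbours of $v$. Then there are at least $\chi(S)$ lifts of $v$ at which the
edges labelled $c$ and $-c$ are not consecutive.
\end{thm}

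Section \ref{background} fixes the terminology. Section \ref{parity} proves a
parity lemma for covers of $K_{3,4}$. It is related to the known proof that
$K_{3,5}$ has no planar cover (see \cite{Hun,Hli}), which combines Euler's
formula with the fact that two labels cannot alternate around a vertex of odd
degree. In $K_{3,4}$ they can alternate, and the lemma confines all positive
Euler characteristic to certain discs where they do. Theorems \ref{main} and
\ref{five} are proved in Sections \ref{apex} and \ref{others}.

These results fall short of Negami's conjecture. Remark \ref{remaining}
describes the step that is missing.

\section{Background on covers and regions}\label{background}

All graphs are finite and nonempty. A \emph{cover} of a connected simple graph
$G$ is a graph $H$ with a homomorphism $H\to G$ that is bijective on the
neighbours of each vertex. All vertices of $G$ then have the same number $n$
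of lifts, and the cover is called \emph{$n$-fold}. We label each vertex of $H$
by its image. At a given vertex, we label each edge by the label of its other
end. We do not require $H$ to be connected, or its embeddings to be cellular.
Surfaces need not be orientable, since we only use cyclic orders up to
reversal.

Let $\Gamma$ be a graph of minimum degree at least two, embedded in a closed
connected surface $S$. Cutting $S$ along $\Gamma$ gives compact connected
surfaces with nonempty boundary, which we call the \emph{regions} of $\Gamma$.
Each region $R$ satisfies $\chi(R)\le1$, with equality exactly when $R$ is a
disc, and
\begin{equation}\label{euler}
\chi(S)=\chi(\Gamma)+\sum_R\chi(R).
\end{equation}
A vertex of degree $d$ gives rise to $d$ points on the boundaries of the
regions, one for each sector between consecutive edges. We call these points
\emph{corners}. Different corners of one vertex may belong to the same region,
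and are always counted separately. Each boundary circle of a region traces a
closed walk in $\Gamma$ without backtracking.

If $\Gamma$ is a subgraph of a larger embedded graph, each edge outside
$\Gamma$ lies in a single region. Any end of such an edge that belongs to
$\Gamma$ determines a corner of that region.

\section{Covers of $K_{3,4}$}\label{parity}

Let $x,y,z$ be the vertices of degree four in $K_{3,4}$. The other four
vertices, and their lifts, are called \emph{middle} vertices. Let $H$ be an
$n$-fold cover of $K_{3,4}$ embedded in $S$, and obtain $\Gamma$ from $H$ by
deleting the lifts of $x$. Then $\Gamma$ has $6n$ vertices and $8n$ edges, so
$\chi(\Gamma)=-2n$.

A middle vertex has two corners with respect to $\Gamma$. Its edge to a lift
of $x$ ends at exactly one of them. We call that corner \emph{occupied} and
the other one \emph{free}. For a region $R$ of $\Gamma$, let $f(R)$ be the
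number of free corners of $R$, and let $h(R)$ be the number of lifts of $x$ in
$R$. Then
\begin{equation}\label{totals}
\sum_R f(R)=4n,\qquad \sum_R h(R)=n.
\end{equation}
Each of the four middle labels occurs on exactly $h(R)$ occupied corners of
$R$.

\begin{defn}
A \emph{cap} is a region of $\Gamma$ that is a disc and has no free corner.
\end{defn}

The boundary of every region passes through a middle corner. Hence every cap
contains a lift of $x$.

\begin{lemma}\label{caps}
The number $f(R)$ is even for every region $R$, and
\begin{equation}\label{GB}
\chi(S)=\sum_R\Bigl(\chi(R)-\frac{f(R)}2\Bigr).
\end{equation}
Consequently there are at least $\chi(S)$ caps.
\end{lemma}

\begin{proof}
In $\Gamma$, a middle vertex has one neighbour labelled $y$ and one labelled
$z$. A boundary circle of $R$ therefore repeats the pattern
\[
y,\ \text{middle},\ z,\ \text{middle}
\]
a whole number of times. So $R$ has an even number of middle corners. Exactly
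$4h(R)$ of them are occupied, and therefore $f(R)$ is even.

Equation \eqref{GB} follows from \eqref{euler} and \eqref{totals}. A cap
contributes $1$ to its right-hand side. Any other disc has $f(R)\ge2$, and any
region that is not a disc has $\chi(R)\le0$. Thus no other region makes a
positive contribution.
\end{proof}

For each $i$, the edges of $K$ between $\{0,i,-i\}$ and the other four vertices
form a copy of $K_{3,4}$, and any of $0,i,-i$ may play the role of $x$. The
next proposition therefore gives nine necessary conditions on a planar cover
of $K$. They can be checked without finding an embedding.

\begin{prop}\label{local}
In a planar cover of $K_{3,4}$, at least two lifts of $x$ have the following
property. Their neighbours can be ordered $m_1,m_2,m_3,m_4$ so that the pairs
$\{m_1,m_2\}$, $\{m_2,m_3\}$, $\{m_3,m_4\}$ have common neighbours labelled
$y,z,y$ respectively, or $z,y,z$ respectively.
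\end{prop}

\begin{proof}
By Lemma \ref{caps}, it is enough to find one such lift in each cap. List the
middle corners of a cap in order along its boundary, starting anywhere. The
lifts of $x$ partition this list into blocks of size four. Since the cap is a
disc, the blocks do not cross.

Choose a block whose first and last entries are as close together as possible.
If an entry of another block lay between them, that whole block would lie
between them, contrary to the choice. Hence the four entries are consecutive.
The three corners between them alternate between the labels $y$ and $z$, and
give the required common neighbours.
\end{proof}

\section{Cyclic orders over the apex}\label{apex}

Adding the edges $xy$ and $xz$ to $K_{3,4}$ gives $K_{1,2,4}$. In an embedded
cover of this graph, call a lift of $x$ \emph{odd} if its edges labelled $y$
and $z$ divide its other four edges into groups of sizes one and three.

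\begin{thm}\label{K124}
A finite cover of $K_{1,2,4}$ embedded in a closed connected surface $S$ has
at least $\chi(S)$ odd lifts of $x$.
\end{thm}

\begin{proof}
Apply Section \ref{parity} to the preimage of $K_{3,4}$. There are at least
$\chi(S)$ caps, each contains a lift of $x$, and a lift of $x$ lies in only one
region. It therefore suffices to show that every lift $u$ of $x$ in a cap $R$
is odd.

The edges at $u$ labelled $y$ and $z$ lie in $R$. Together they form an arc
$\alpha$ from a corner labelled $y$ to a corner labelled $z$. This arc divides
$R$ into two discs. Let $D$ be one of them. The labels $y$ and $z$ alternate
along $\partial R$, with one middle corner between each two. Hence the path
$D\cap\partial R$ contains an odd number $m$ of middle corners.

All these corners are occupied, and their edges to lifts of $x$ cannot cross
$\alpha$. Each is therefore joined either to $u$ or to a lift of $x$ in the
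interior of $D$. Conversely, a lift of $x$ in the interior of $D$ is joined to
exactly four of these corners. If there are $q$ such interior lifts, then $u$
has $m-4q$ edges to middle corners in $D$. This number is odd, so it is one or
three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Delete from $K$ the four edges with both ends outside $\{0,i,-i\}$. What
remains is $K_{1,2,4}$, with $x=0$, $y=i$ and $z=-i$. Deleting the lifts of
these edges does not change the cyclic order at any hub. Now apply Theorem
\ref{K124}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orders}]
A hub at which the edges labelled $i$ and $-i$ are consecutive or opposite is
not $i$-odd. This gives the first assertion.

For the second, colour the six edges at a hub alternately black and white. The
hub is $i$-odd exactly when the edges labelled $i$ and $-i$ have the same
colour. There are three black edges, so this cannot hold for all three values
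of $i$. If all hubs had the same cyclic order up to reversal, then for some $i$
none would be $i$-odd, contradicting Theorem \ref{main}.
\end{proof}

\begin{exam}\label{sharp}
Equality can occur in Theorem \ref{K124}. The graph of the rhombic
dodecahedron has six vertices $\pm e_1,\pm e_2,\pm e_3$ of degree four and
eight vertices of degree three. Its quotient by the antipodal map is
$K_{3,4}$. Add the face diagonals joining $e_1$ to $e_2$ and to $e_3$, together
with their antipodal images. The result is a planar double cover of
$K_{1,2,4}$. Its two lifts $\pm e_1$ of $x$ are both odd, and $\chi(S^2)=2$.
\end{exam}

\begin{rem}
Theorem \ref{main} and Corollary \ref{orders} also hold for any graph obtained
from $K$ by $\Delta Y$-transformations on edge-disjoint triangles that avoid
the apex. Indeed, reverse the transformation at every lift of each new vertex.
This produces a cover of $K$ in the same surface, with the same cyclic orders
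at the hubs.
\end{rem}

\section{Cyclic orders over a vertex of degree five}\label{others}

We now use two of the four edges that were deleted in the proof of Theorem
\ref{main}.

\begin{proof}[Proof of Theorem \ref{five}]
Let the cover be $n$-fold, and let $\{b,-b\}$ be the other antipodal pair of
neighbours of $v$. Apply Section \ref{parity} with $x=0$, $y=b$ and $z=-b$.
The middle labels are $\pm v$ and $\pm c$.

Call a lift of $v$ \emph{paired} if its edges labelled $c$ and $-c$ are
consecutive. These two edges then end at the same corner of that lift, and we
call this corner paired as well. Let $j(R)$ and $w(R)$ be the numbers of free
and of occupied paired corners of a region $R$.

\medskip\noindent\textbf{Claim.} \textsl{Every region $R$ satisfies}
\[
\chi(R)-\frac{f(R)}2\le h(R)-j(R)-w(R).
\]

\noindent\textit{Proof of Claim.}
We omit $R$ from the notation. Each paired corner of $R$ is joined to a corner
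of $R$ labelled $c$. These corners are distinct, because a lift of $c$ has only
one neighbour labelled $v$. Exactly $h$ corners of $R$ labelled $c$ are
occupied, so at least $j+w-h$ are free. The same holds for $-c$. Counting also
the $j$ free paired corners gives
\[
f\ge j+2(j+w-h).
\]
Since $f$ is even, it follows that
\[
\frac f2\ge\Bigl\lceil\frac j2\Bigr\rceil+j+w-h.
\]
This proves the Claim if $\chi(R)\le0$ or $j\ge1$. Suppose, then, that $R$ is a
disc and $j=0$. Since $w\le h$, the Claim can fail only if $f=0$ and $w=h$. We
show that this case does not occur.

In this case $R$ is a cap. The $4h$ edges from its hubs to its middle corners
cut it into $3h+1$ discs, which we call \emph{cells}. Each hub meets four
distinct cells. The incidence graph $T$ of hubs and cells is connected and has
$4h+1$ vertices and $4h$ edges, so it is a tree.

As $w=h$, every hub of $R$ is joined to a paired corner. The edges labelled $c$
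and $-c$ at that corner are consecutive, so they lie on the same side of the
edge to the hub. They therefore lie in one cell incident with that hub. We say
that the hub \emph{points to} this cell.

Consider a cell incident with $k$ hubs, where necessarily $k\ge1$. Every middle
corner of $R$ is occupied, so the boundary of the cell contains exactly $2k$
middle corners, two next to each hub. If all $k$ hubs pointed to the cell, its
boundary would contain at least $k$ corners with each of the labels $v$, $c$
and $-c$. This is impossible. Hence every cell is incident with a hub that does
not point to it.

Start at any cell, move to an incident hub that does not point to it, move to
the cell to which that hub does point, and repeat. This is an infinite walk
without backtracking in the finite tree $T$. The contradiction proves the
Claim.

\medskip
Sum the Claim over all regions. By \eqref{GB} and \eqref{totals},
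\[
\chi(S)\le n-\sum_R\bigl(j(R)+w(R)\bigr).
\]
The right-hand side is the number of lifts of $v$ that are not paired.
\end{proof}

\begin{rem}\label{remaining}
By \eqref{GB}, Negami's conjecture would follow if one could show, for every
embedded cover of $K$ and for one of the nine choices of $x$ and $\{y,z\}$, that
the number of caps is at most
\[
\sum_{R\text{ not a cap}}\Bigl(\frac{f(R)}2-\chi(R)\Bigr).
\]
Example \ref{sharp} shows that a proof must use the four edges of $K$ outside
$K_{1,2,4}$. We have not been able to prove this inequality when odd hubs occur
for all three antipodal pairs and the other cyclic orders are unrestricted.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ANP1}
{\bf D\,Y\,B Annor, Y Nikolayevsky, M\,S Payne,}
{\it $K_{1,2,2,2}$ has no $n$-fold planar cover graph for $n<14$},
Graphs Combin. 41 (2025), Paper 126

\bibitem{ANP2}
{\bf D\,Y\,B Annor, Y Nikolayevsky, M\,S Payne,}
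{\it Three theorems on Negami's planar cover conjecture},
arXiv:2412.19560

\bibitem{CW}
{\bf J Crisp, B Wiest,}
{\it Embeddings of graph braid and surface groups in right-angled Artin groups
and braid groups},
Algebr. Geom. Topol. 4 (2004) 439--472

\bibitem{Hli}
{\bf P Hlin\v{e}n\'y,}
{\it 20 years of Negami's planar cover conjecture},
Graphs Combin. 26 (2010) 525--536

\bibitem{HT}
{\bf P Hlin\v{e}n\'y, R Thomas,}
{\it On possible counterexamples to Negami's planar cover conjecture},
J. Graph Theory 46 (2004) 183--206

\bibitem{Hun}
{\bf J\,P Huneke,}
{\it A conjecture in topological graph theory},
in: Graph Structure Theory, Contemp. Math. 147 (1993) 387--389

\bibitem{KimK}
{\bf S-h Kim, T Koberda,}
{\it Anti-trees and right-angled Artin subgroups of braid groups},
Geom. Topol. 19 (2015) 3289--3306

\bibitem{KK}
{\bf P Klav\'{\i}k, K Klav\'{\i}kov\'a,}
{\it Existence of admissible planar semicovers of $K_{1,2,2,2}$},
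arXiv:2612.20189

\bibitem{KST}
{\bf S Koizumi, Y Suzuki, K Tamura,}
{\it Another proof of the result on rotation compatible planar covers},
arXiv:2606.27703

\bibitem{Neg88}
{\bf S Negami,}
{\it The spherical genus and virtually planar graphs},
Discrete Math. 70 (1988) 159--168

\bibitem{Neg24}
{\bf S Negami,}
{\it Another approach to Planar Cover Conjecture focusing on rotation systems},
J. Math. Soc. Japan 76 (2024)

\end{thebibliography}

\end{document}
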